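# A short proof of the existence of self-similar profiles for coagulation with injection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferreira, Franco and Velázquez proved that Smoluchowski's coagulation equation with a constant flux of mass from the origin has a self-similar profile, with two-sided power-law bounds near zero and exponential decay at infinity. We give a short, self-contained proof of the full theorem. The profile is a single weak limit of stationary laws of finite Markov chains, which exist by Brouwer's theorem. All the bounds are then derived from the profile equation alone, so they hold for every profile, with uniform constants.

## 1. Introduction

Let $K$ be a continuous symmetric kernel on $(0,\infty)^2$, homogeneous of degree $\gamma$, such that

$$
c_1w\le K\le c_2w,\qquad w(x,y)=x^{\gamma+\lambda}y^{-\lambda}+y^{\gamma+\lambda}x^{-\lambda}.
$$

We assume throughout that $c_1,c_2>0$, $\gamma<1$ and $|\gamma+2\lambda|<1$. Put $\beta=2/(1-\gamma)$. The mass flux of a size distribution $\phi\ge0$ is

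$$
J_\phi(z)=\int_0^z\int_{z-x}^\infty xK(x,y)\phi(x)\phi(y)\,dy\,dx .
$$

Following [1, Definition 3.1], a *self-similar profile* is a measurable $\phi\ge0$ with $\int_0^\infty x\phi\,dx=1$ and $J_\phi\in L^\infty_{\rm loc}(0,\infty)$ that solves

$$
J_\phi(z)=1-\int_0^z x\phi(x)\,dx+\beta z^2\phi(z)\qquad\text{for a.e. }z>0. \tag{1}
$$

**Theorem.**

**(A)** Equation (1) has a measurable solution $\phi\ge0$ with $\int_0^\infty x\phi\,dx\le1$.

**(B)** There are constants $C,c,L>0$ and $b\in(0,1)$, depending only on $\gamma,\lambda,c_1,c_2$, such that every solution as in (A) has the following properties.

- **(i)** $\displaystyle\frac1z\int_{z/2}^z\phi\,dx\le Cz^{-(3+\gamma)/2}$ for all $z>0$.
- **(ii)** $\displaystyle\frac1z\int_{bz}^z\phi\,dx\ge cz^{-(3+\gamma)/2}$ for $0<z\le1$.
- **(iii)** $\displaystyle\int_0^\infty xe^{Lx}\phi\,dx\le2$ and $\displaystyle\int_0^\infty x\phi\,dx=1$.
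- **(iv)** For each $r>0$, $\phi(z)\le C_re^{-Lz}$ for a.e. $z\ge r$, where $C_r$ depends only on $r,\gamma,\lambda,c_1,c_2$. Moreover, $J_\phi\in L^\infty_{\rm loc}(0,\infty)$.

In particular, $\phi$ is a self-similar profile and $\int_1^\infty e^{Lx}\phi\,dx<\infty$. After setting $\phi=0$ on a null set, we also have $\limsup_{z\to\infty}e^{Lz}\phi(z)<\infty$. The Theorem therefore contains every assertion of the main theorem of [1], under the same hypotheses. That is Theorem 3.2 of the arXiv version, whose numbering we use.

### Previous work

Davies, King and Wattis [2] predicted these profiles by matched asymptotics and numerics. Stationary solutions with a source were constructed in [3] and [4]. The existence of self-similar profiles is due to Ferreira, Franco and Velázquez [1], and theirs is the only proof I know of. Later papers treat the regime $|\gamma+2\lambda|\ge1$ [5] and time-dependent solutions with a flux from the origin [6]. Both cite [1] for the present result.

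The proof in [1] occupies Sections 4 and 5 and the appendix of that paper. It has the following stages.

1. An evolution equation with three truncation parameters is solved by a contraction argument.
2. A dual equation is solved to prove weak continuity of the semigroup.
3. A steady state is obtained from Tychonoff's theorem and a result of [7].
4. The truncations are removed in three successive limits, using kernel approximations and flux lemmas from [3].
5. Decay is proved through an induction on polynomial moments, an exponential moment, and a recursion for the flux.

### What is new

The main contribution is a simpler proof.

- Stages 1–3 are replaced by one application of Brouwer's theorem on a simplex. The discrete form of (1) is exactly the balance of flows across a cut in a stationary Markov chain.
- Stage 4 is replaced by a single weak limit. The kernel is never modified, and the only estimate needed is the Lemma in Section 2.
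- In stage 5, a bounded test function gives the exponential moment directly. One convolution inequality then gives both local boundedness and pointwise decay.

The statement is also stronger. In [1] the bounds are proved only for the constructed profile, and Remark 3.7 there leaves open whether they hold for all profiles. Part (B) shows that they do. The proof of the Theorem uses neither the symmetry nor the homogeneity of $K$. We do not treat the separate regularity theorem of [1] for smooth kernels.

Several ideas come from earlier work. Fournier and Laurençot constructed profiles without injection by discretizing the size variable [8]. They also introduced the differential inequality for exponential moments [9] that is used in [1] and adapted here. The view of the mass distribution as the law of a nonlinear jump process is from [10]. Bounding the flux below by collisions of comparable sizes is from [1, 3]. The iteration in Section 4.4 is the usual proof of the singular Gronwall lemma [11].

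No result from these sources is assumed. Beyond basic integration theory, we use only the theorems of Brouwer, Banach–Alaoglu and Stone–Weierstrass.

## 2. Notation and one estimate

Constants $C,c>0$ may change from line to line. They depend only on $\gamma,\lambda,c_1,c_2$ and on any parameter shown as a subscript. Integrals without limits are over $(0,\infty)$. Set

$$
\kappa=\frac{1-\gamma}2,\qquad \theta=\max\{\gamma,|\gamma+2\lambda|\},\qquad \sigma=\frac{\theta-\gamma}2,\qquad \alpha=\kappa-\sigma=\frac{1-\theta}2 .
$$

Then $0\le\theta<1$, $\sigma\ge0$ and $\alpha>0$. We have

$$
2c_1(xy)^{\gamma/2}\le K(x,y)\le 2c_2(x+y)^\theta(xy)^{-\sigma}. \tag{2}
$$

The lower bound is the AM–GM inequality. For the upper bound, each of the two monomials in $(xy)^\sigma w(x,y)$ has exponents $\frac12(\theta\pm(\gamma+2\lambda))$, which are nonnegative and add up to $\theta$.

Let $m$ be the least integer greater than $1/\alpha$, and put

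$$
\varepsilon=1/m,\qquad W(x)=1+x^{-\sigma-\varepsilon}.
$$

Then $\sigma+\varepsilon<\kappa$ and

$$
x^{-\sigma}\le \min(1,x^\varepsilon)\,W(x). \tag{3}
$$

We work with mass distributions. For a finite positive measure $\mu$ on $(0,\infty)$, let

$$
J[\mu](z)=\iint_{x\le z<x+y}\frac{K(x,y)}y\,\mu(dx)\mu(dy).
$$

Thus $J[\mu]=J_\phi$ when $\mu=x\phi\,dx$. By Tonelli's theorem, for every Borel function $f\ge0$,

$$
\int f\,J[\mu]\,dz=\iint K(x,y)\Big(\int_0^1f(x+uy)\,du\Big)\mu(dx)\mu(dy). \tag{4}
$$

**Lemma.** Let $\mu$ have total mass at most $1$, and let $R_0\in[1,\infty]$. Suppose that $\int_0^RJ[\mu]\,dz\le(1+\beta)R$ for all real $R$ with $0<R\le 2R_0$. Then, for all real $R$ with $0<R\le R_0$,

$$
\int_{(0,R]}x^{-s}\,d\mu\le C_sR^{\kappa-s}\qquad(s<\kappa). \tag{5}
$$

In particular, $\int W\,d\mu\le C$. If $R_0=\infty$, then also

$$
\int_{(R,\infty)}x^{-s}\,d\mu\le C_sR^{\kappa-s}\qquad(s>\kappa). \tag{6}
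$$

*Proof.* Take $f=\mathbf 1_{(0,2R]}$ in (4) and keep only $x,y\in(R/2,R]$. By (2),

$$
cR^\gamma\mu((R/2,R])^2\le2(1+\beta)R,
$$

so $\mu((R/2,R])\le CR^\kappa$. Summing over dyadic intervals gives (5) and (6). The bound on $\int W\,d\mu$ follows from (5) with $R=1$ and $s=\sigma+\varepsilon$, since $W\le2$ on $[1,\infty)$. ∎

## 3. Proof of (A)

### 3.1. A finite Markov chain

Fix an integer $n\ge2$, and put $h=1/n$ and $N=n^2$. Given a probability vector $p=(p_1,\dots,p_N)$, let $P_p$ be the transition matrix of the chain on $\{1,\dots,N\}$ with the following moves from state $i$.

| Move | Probability | Meaning |
|---|---|---|
| $i\to\min(i+j,N)$, for $1\le j\le N$ | $\tau K(ih,jh)\,p_j/(jh)$ | coagulation |
| $i\to i-1$ | $\tau\beta(i-1)$ | rescaling of sizes |
| $i\to1$ | $\tau$ | injection |

With the remaining probability the chain stays at $i$. We fix $\tau>0$ so small that this remainder is nonnegative for all $i$ and $p$.

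The map $p\mapsto pP_p$ is continuous and sends the simplex of probability vectors into itself. By Brouwer's theorem it has a fixed point $p$, which is then a stationary law of $P_p$.

Under a stationary law, the flow out of $\{1,\dots,k\}$ equals the flow into it. Dividing by $\tau$, we get

$$
\sum_{i\le k<i+j}\frac{K(ih,jh)}{jh}\,p_ip_j=\sum_{i>k}p_i+\beta kp_{k+1}\qquad(1\le k<N).
$$

In terms of the probability measure $\mu_n=\sum_ip_i\delta_{ih}$, this says

$$
J[\mu_n](z)=1-\mu_n((0,z])+\beta kp_{k+1}\qquad\text{for }kh\le z<(k+1)h,\quad 1\le k<N. \tag{7}
$$

Also $J[\mu_n]=0$ on $(0,h)$. Hence, for $R\le Nh=n$,

$$
\int_0^RJ[\mu_n]\,dz\le R+\beta\sum_{k:\,kh<R}kh\,p_{k+1}\le(1+\beta)R .
$$

The Lemma with $R_0=1$ gives $\int W\,d\mu_n\le C$, uniformly in $n$.

### 3.2. The limit

Write $C_0$ for the uniform closure of the continuous compactly supported functions, on $(0,\infty)$ or on $(0,\infty)^2$. By the Banach–Alaoglu theorem, a subsequence of $W\mu_n$ converges against $C_0$ to a finite positive measure, which we write as $W\mu$. Testing with compactly supported functions shows that $\mu$ has mass at most $1$. Sums of products of one-variable functions are dense in $C_0((0,\infty)^2)$, so also $W\mu_n\otimes W\mu_n\to W\mu\otimes W\mu$ against $C_0$.

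Let $f\ge0$ be continuous with compact support in $(0,\infty)$, and set

$$
H(x,y)=K(x,y)\int_0^1f(x+uy)\,du .
$$

For large $n$ the support of $f$ lies in $(h,n)$. Integrating (7) against $f$ and using (4) gives

$$
\iint H\,d\mu_n\,d\mu_n=\int f\,dz-\int\Big(\int_x^\infty f\,dz\Big)\mu_n(dx)+\beta\int\Big(\frac{x-h}h\int_{x-h}^xf\,dz\Big)\mu_n(dx).
$$

On the right, the function $W(x)^{-1}\int_x^\infty f\,dz$ belongs to $C_0$, and the last bracket converges uniformly to $xf(x)$.

On the left, $\int_0^1f(x+uy)\,du$ vanishes for large $x$ and is at most $\min(\|f\|_\infty,\|f\|_1/y)$. It is therefore at most $C_f/(1+x+y)$. By (2) and (3),

$$
\frac{H(x,y)}{W(x)W(y)}\le C_f\,\frac{\min(1,x^\varepsilon)\min(1,y^\varepsilon)}{(1+x+y)^{1-\theta}},
$$

so this continuous function belongs to $C_0$.

We may thus pass to the limit in every term. By (4),

$$
\int f\,J[\mu]\,dz=\int f(z)\big(1-\mu((0,z])\big)\,dz+\beta\int zf(z)\,\mu(dz).
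$$

Since $f$ is arbitrary, $J[\mu]$ is locally integrable and

$$
\beta z\,\mu(dz)=\big(J[\mu](z)-1+\mu((0,z])\big)\,dz .
$$

Hence $\mu$ has a density. Writing that density as $x\phi(x)$ gives (1). ∎

## 4. Proof of (B)

Let $\phi$ be any solution as in (A), and put $g(x)=x\phi(x)$ and $J=J_\phi$. Since $\int g\le1$, equation (1) gives

$$
\beta zg(z)\le J(z)\le1+\beta zg(z)\qquad\text{a.e.} \tag{8}
$$

Therefore $\int_0^RJ\,dz\le(1+\beta)R$ for all $R$, and the Lemma applies to $\mu=g\,dx$ with $R_0=\infty$.

### 4.1. The upper bound

By (5) with $s=0$,

$$
\int_{z/2}^z\phi\,dx\le\frac2z\int_0^zg\,dx\le Cz^{\kappa-1}.
$$

This is (i), because $\kappa-2=-(3+\gamma)/2$.

### 4.2. The lower bound

By (1) and (5), $J(z)\ge1-Cz^\kappa$ a.e. Since also $J\ge0$, it follows that $\int_0^RJ\,dz\ge cR$ for $0<R\le1$.

Take $f=\mathbf 1_{(0,R]}$ in (4). The inner integral vanishes for $x>R$ and is at most $\min(1,R/y)$. By (2),

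$$
cR\le C\Big(\int_0^Rx^{-\sigma}g\,dx\Big)\Big(R^\theta\int_0^Ry^{-\sigma}g\,dy+R\int_R^\infty y^{\theta-1-\sigma}g\,dy\Big).
$$

Apply (5) with $s=\sigma=\kappa-\alpha$, and (6) with $s=1+\sigma-\theta=\kappa+\alpha$. Since $\theta+\alpha=1-\alpha$, the last factor is at most $CR^{1-\alpha}$. Hence

$$
\int_0^Rx^{-\sigma}g\,dx\ge cR^\alpha\qquad(0<R\le1).
$$

By (5), the interval $(0,bR]$ contributes at most $Cb^\alpha R^\alpha$ to this integral. Fix $b\in(0,1)$ with $Cb^\alpha\le c/2$. Then

$$
\int_{bR}^R\phi\,dx\ge\frac{(bR)^\sigma}R\int_{bR}^Rx^{-\sigma}g\,dx\ge\frac{cb^\sigma}2R^{\kappa-1},
$$

which is (ii).

### 4.3. The exponential moment and the mass

Fix $R\ge1$ and write $\bar x=\min(x,R)$. The function

$$
E(t)=\int e^{t\bar x}g(x)\,dx,\qquad 0\le t\le1,
$$

is smooth and nondecreasing, and $E(0)\le1$. Let $f(z)=(\bar z/z)e^{t\bar z}$. By (8), $\beta E'(t)\le\int fJ\,dz$.

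If $z=x+uy$ with $0<u\le1$, then $\bar z\le\bar x+\bar y$ and $z\ge u(x+y)$. Since $\bar z/z\le1$, we get

$$
f(z)\le\Big(\frac{\bar z}z\Big)^{\theta}e^{t\bar z}\le\frac{\bar x^\theta+\bar y^\theta}{u^\theta(x+y)^\theta}\,e^{t\bar x}e^{t\bar y}.
$$

Insert this into (4). The factor $(x+y)^\theta$ in (2) cancels, leaving

$$
\beta E'(t)\le\frac{4c_2}{1-\theta}\Big(\int x^{-\sigma}e^{t\bar x}g\,dx\Big)\Big(\int\bar x^\theta x^{-\sigma}e^{t\bar x}g\,dx\Big).
$$

The interval $(0,1]$ contributes at most $C$ to each integral, by (5). On $(1,\infty)$ we use $x^{-\sigma}\le1$, together with Hölder's inequality in the second integral. This gives

$$
E'\le C(1+E)\big(1+E^{1-\theta}(E')^\theta\big).
$$

Because $\theta<1$, there is a constant $L\in(0,1]$, independent of $R$ and $\phi$, such that $E'(t)\le1/L$ whenever $E(t)\le2$.

It follows that $E(L)\le2$. Otherwise $E(t_0)=2$ for some $t_0<L$, whereas $E(t_0)\le1+t_0/L<2$. Letting $R\to\infty$ yields $\int e^{Lx}g\,dx\le2$.

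Together with $\int Wg\,dx\le C$, this shows that

$$
G(x):=W(x)e^{Lx}g(x)\qquad\text{satisfies}\qquad\|G\|_1\le C .
$$

By (2) and (3), $K(x,y)\le CW(x)W(y)e^{L(x+y)}$. Taking $f=1$ in (4), we find $\int J\,dz\le C\|G\|_1^2<\infty$. On the other hand, (1) gives $J\ge1-\int g\ge0$ a.e. on $(0,\infty)$. Hence $\int g=1$, and (iii) is proved.

### 4.4. The pointwise bound

Let $x<z<x+y$. Since $L\le1$,

$$
(x+y)^\theta\le1+x+y\le(1+z)(1+x+y-z)\le L^{-1}(1+z)e^{L(x+y-z)}.
$$

By (3), $x^{-\sigma}\le W(x)$ and $y^{-\sigma-1}\le y^{\varepsilon-1}W(y)\le(z-x)^{\varepsilon-1}W(y)$. So (2) gives

$$
\frac{K(x,y)}y\,g(x)g(y)\le C(1+z)e^{-Lz}(z-x)^{\varepsilon-1}G(x)G(y).
$$

Put $a(t)=t^{\varepsilon-1}$, and let $*$ denote convolution on $(0,\infty)$. Integrating over $x<z<x+y$ and using (8), we obtain

$$
\beta zg(z)\le J(z)\le C(1+z)e^{-Lz}(a*G)(z)\qquad\text{a.e.}
$$

Fix $r>0$. It follows that $G\le A\,a*G$ a.e. on $[r,\infty)$, where $A=CW(r)(1+1/r)$. With $G_0=G\mathbf 1_{(0,r)}$, we therefore have

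$$
G\le G_0+A\,a*G\qquad\text{a.e. on }(0,\infty).
$$

All these functions are nonnegative, so we may iterate:

$$
G\le G_0+\sum_{j=1}^{m-1}A^j\,a_j*G_0+A^m\,a_m*G\qquad\text{a.e.}
$$

Here $a_j$ is the $j$-fold convolution power of $a$. Euler's beta integral gives

$$
a_j(t)=\frac{\Gamma(\varepsilon)^j}{\Gamma(j\varepsilon)}\,t^{j\varepsilon-1}.
$$

Since $m\varepsilon=1$, the function $a_j$ is decreasing for $j<m$, and $a_m$ is constant. As $G_0$ vanishes outside $(0,r)$, we conclude that

$$
G(z)\le\|G\|_1\sum_{j=1}^mA^ja_j(r)\le C_r\qquad\text{for a.e. }z\ge2r .
$$

Now $\phi(z)\le z^{-1}e^{-Lz}G(z)$ and $r$ is arbitrary, so the bound on $\phi$ in (iv) follows. By (8), $J\in L^\infty_{\rm loc}(0,\infty)$. This completes the proof of the Theorem. ∎

## 5. The associated self-similar solution

For completeness we check, as in [1, Theorem 3.6], that $F(t,\xi)=t^{1-2\beta}\phi(\xi t^{-\beta})$ is a weak solution of the coagulation equation with zero initial mass and unit flux from the origin. This is where homogeneity is used.

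Let $\varphi\in C^1([0,T]\times[0,\infty))$ be bounded, with bounded first derivatives. For $0<t\le T$ put $\psi(x)=\varphi(t,t^\beta x)$. Then $\int\xi\varphi F\,d\xi=t\int\psi g\,dx$, which tends to $0$ as $t\to0$. By (iii) we may differentiate under the integral:

$$
\frac d{dt}\int\xi\varphi F\,d\xi=\int\xi\,\partial_t\varphi\,F\,d\xi+\int(\psi+\beta x\psi')g\,dx .
$$

Since $J$ is integrable, (4) extends to bounded $f$ of either sign. Integrating $J(z)=\int_z^\infty g\,dx+\beta zg(z)$ against $\psi'$ gives

$$
\int(\psi+\beta x\psi')g\,dx=\psi(0)+\iint xK(x,y)\big(\psi(x+y)-\psi(x)\big)\phi(x)\phi(y)\,dx\,dy .
$$

Finally, substitute $\xi=t^\beta x$ and $\eta=t^\beta y$. The powers of $t$ cancel because $\beta(1-\gamma)=2$, and we obtain the weak formulation

$$
\frac d{dt}\int\xi\varphi F\,d\xi=\int\xi\,\partial_t\varphi\,F\,d\xi+\varphi(t,0)+\iint\xi K(\xi,\eta)\big(\varphi(t,\xi+\eta)-\varphi(t,\xi)\big)F(t,\xi)F(t,\eta)\,d\xi\,d\eta .
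$$
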